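\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{con}[thm]{Condition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\np}{\nabla^{\perp}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{A direct proof of the Besov bound and the radiation condition for repulsive Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Itakura's Besov bound for repulsive Hamiltonians, under the original assumptions, in every dimension, and including the inverted harmonic oscillator.
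The proof consists of differentiating one energy on spheres.
It needs no compactness argument and no uniqueness theorem, and Rellich's theorem becomes a corollary.
The same identity gives the radiation condition bounds, and hence the limiting absorption principle and Sommerfeld's uniqueness theorem.
\end{abstract}

\section{Introduction}

Let $d\ge1$ and $0<\epsilon\le2$. This paper concerns the operator
$$
H=-\tfrac12\Delta-|x|^\epsilon+q \quad\text{on } \cH=L^2(\R^d)
$$
and its resolvent $R(z)=(H-z)^{-1}$.
The perturbations $q$ admitted below are real, locally bounded and $o(|x|^\epsilon)$.
The Faris--Lavine theorem \cite[Section~X.5]{RS} states that a Schr\"odinger operator whose potential is locally in $L^2$ and bounded below by $-C(1+|x|^2)$ is essentially self-adjoint on $C_0^\infty(\R^d)$.
Thus $H$ will denote the self-adjoint operator with this core.

Itakura \cite{I2} proved that $R(z)$ is bounded between the natural Besov spaces, uniformly up to the real axis.
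His proof starts from a weighted commutator estimate in the style of Ito and Skibsted \cite{IS}, which leaves an error on a bounded set.
The error is removed by contradiction, using compactness and a Rellich theorem.
The Rellich theorem in turn requires the separate commutator arguments of \cite{I1}.

We replace all of these steps by one differential inequality for a function of $|x|$.
It holds on the whole half-line, so no error is left to remove.
Its proof is short because the potential is repulsive: a linear Carleman phase handles any bounded region, and the cost of cutting this phase off far away is a constant, which $|x|^\epsilon$ absorbs.

\subsection{Basic setting}

We work in the setting of \cite{I2}.
Write $x=s\omega$ with $s=|x|$ and $\omega\in\Sp=\Sp^{d-1}$, and let $\np=s^{-1}\nabla_\Sp$ be the tangential gradient.
For $d=1$ the sphere is $\{\pm1\}$ with counting measure, and $\np=0$.
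A prime on a function of $x$ means $\partial_s$.
Fix a smooth non-increasing function $\chi$ on $\R$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$, and put
$$
r=\chi(s)+s(1-\chi(s)),\qquad
f=\begin{cases}
(r^{1-\epsilon/2}-1)/(1-\epsilon/2)+1 & \text{if }\epsilon<2,\\
\log r+1 & \text{if }\epsilon=2.
\end{cases}
$$

\begin{con}\label{con1}
We have $q=q_1+q_2$ with real $q_1\in C^1(\R^d)$ and $q_2\in L^\infty(\R^d)$, and for some $\rho,C>0$
$$
|q_1|\le\begin{cases}Cr^\epsilon f^{-\rho}&\text{if }\epsilon<2,\\ Cr^2f^{-1-\rho}&\text{if }\epsilon=2,\end{cases}
\qquad \nabla f\cdot\nabla q_1\le Cf^{-1-\rho},\qquad |q_2|\le Cf^{-1-\rho}.
$$
\end{con}

Let $\cH_t=f^{-t}\cH$, and let $F_\nu$ be the indicator function of $\{2^\nu\le f<2^{\nu+1}\}$.
The spaces $\cB$ and $\cB^*$ are defined by the norms
$$
\|\psi\|_\cB=\sum_{\nu\ge0}2^{\nu/2}\|F_\nu\psi\|,\qquad
\|\phi\|_{\cB^*}=\sup_{\nu\ge0}2^{-\nu/2}\|F_\nu\phi\|,
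$$
and $\cB_0^*$ consists of those $\phi\in\cB^*$ with $2^{-\nu/2}\|F_\nu\phi\|\to0$.
Here $\|\cdot\|$ is the norm of $\cH$. Inner products are antilinear in the first entry.
We set
\begin{gather*}
p=-i\nabla,\qquad p^f=\nabla f\cdot p,\qquad A=p^f-\tfrac i2\Delta f,\\
h=r^{-1-\epsilon/2}\bigl((1+2C_0f^{-1-\rho})\,\mathrm{Id}-\nabla r\otimes\nabla r\bigr),
\end{gather*}
where $C_0>0$ is any constant for which $h\ge0$. We write
$\langle p\cdot hp\rangle_\phi=\int\nabla\bar\phi\cdot h\nabla\phi\,dx$.
Throughout, $I\subset\R$ is a bounded open set and
$$
I_\pm=\{\lambda\pm i\Gamma \mid \lambda\in I,\ 0<\Gamma<1\}.
$$

\subsection{Results}

The main result is \cite[Theorem~1.2]{I2}.

\begin{thm}\label{bb}
Under Condition~\ref{con1} there is $C>0$ such that, for all $z\in I_\pm$ and $\psi\in\cB$, the function $\phi=R(z)\psi$ satisfies
$$
\|\phi\|_{\cB^*}+\|p^f\phi\|_{\cB^*}+\langle p\cdot hp\rangle_\phi^{1/2}+\|r^{-\epsilon}\Delta\phi\|_{\cB^*}\le C\|\psi\|_\cB.
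$$
\end{thm}

\begin{cor}\label{ac}
Under Condition~\ref{con1} the spectrum of $H$ is purely absolutely continuous.
\end{cor}

The radiation condition requires control of the full gradient of $q_1$.

\begin{con}\label{con2}
Condition~\ref{con1} holds, and $|\nabla q_1|\le Cr^{\epsilon/2}f^{-1-\tau}$ for some $\tau,C>0$.
\end{con}

This is \cite[Condition~1.4]{I2}, with the radial and tangential bounds written together.
Take $r_\lambda\ge1$, smooth and decreasing in $\lambda$, such that $\lambda-q_1+r^\epsilon>1$ where $r\ge r_\lambda$.
For $z=\lambda\pm i\Gamma$ with $\Gamma\ge0$, define with the principal square root
$$
a=a_z=\bigl(1-\chi(r/r_\lambda)\bigr)|\nabla r|r^{-\epsilon/2}\sqrt{2(z-q_1+r^\epsilon)}
\pm\tfrac{i\epsilon}2|\nabla r|^2r^{-1-\epsilon/2}.
$$
Let $\beta_c=\min\{\rho,\tau,\epsilon',1+\epsilon/2\}$, where
$$
(\epsilon',\beta_0)=\begin{cases}
\bigl(\epsilon/(1-\epsilon/2),\ (1+\rho)/2\bigr)&\text{if }\epsilon<2,\\
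(2,\ \rho/2)&\text{if }\epsilon=2.
\end{cases}
$$

\begin{thm}\label{rcb}
Assume Condition~\ref{con2} and let $0\le\beta<\beta_c$.
There is $C>0$ such that, for all $z\in I_\pm$ and $\psi\in f^{-\beta}\cB$, the function $\phi=R(z)\psi$ satisfies
\begin{equation}\label{rcb1}
\|f^\beta(A\mp a)\phi\|_{\cB^*}+\|f^\beta r^{-1/2-\epsilon/4}\np\phi\|\le C\|f^\beta\psi\|_\cB.
\end{equation}
If also $\beta<\beta_0$, then
\begin{equation}\label{rcb2}
\langle p\cdot f^{2\beta}hp\rangle_\phi^{1/2}\le C\|f^\beta\psi\|_\cB.
\end{equation}
\end{thm}

In \cite[Theorem~1.5]{I2} the bound \eqref{rcb2} is stated for all $\beta<\beta_c$.
The radial part of $h$ makes it false for $\beta\ge\beta_0$, as we show in Remark~\ref{sharp}.
Thus Theorem~\ref{rcb} contains that statement in the whole range where it holds.
The following consequences need only \eqref{rcb1}.

\begin{cor}\label{lap}
Assume Condition~\ref{con2}. Let $t>1/2$ and
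$$
0<\gamma<\min\{(2t-1)/(2t+1),\ \beta_c/(\beta_c+1)\}.
$$
Then $R(z)$ and $r^{-\epsilon/2}pR(z)$ are uniformly $\gamma$-H\"older continuous on $I_+$ and on $I_-$ in the operator norm from $\cH_t$ to $\cH_{-t}$.
Their boundary values $R(\lambda\pm i0)$ and $r^{-\epsilon/2}pR(\lambda\pm i0)$ extend to bounded operators from $\cB$ to $\cB^*$, and Theorem~\ref{rcb} remains true for $\phi=R(\lambda\pm i0)\psi$ with $\lambda\in I$.
\end{cor}

\begin{cor}\label{som}
Assume Condition~\ref{con2}. Let $\lambda\in\R$, $0\le\beta<\beta_c$ and $\psi\in f^{-\beta}\cB$.
Then $R(\lambda\pm i0)\psi$ is the unique distributional solution of $(H-\lambda)\phi=\psi$ with $\phi\in f^\beta\cB^*$ and $(A\mp a)\phi\in f^{-\beta}\cB_0^*$.
\end{cor}

Limiting absorption for potentials tending to $-\infty$ was studied before \cite{I2}, for instance in \cite{B,BCHM,M}.
The radiation bounds of \cite{I2} were refined in \cite{I3} for $\epsilon<2$ and short-range $q$.
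The later works \cite{L,IT} on other potentials also use the commutator scheme of \cite{IS}, and begin by proving Rellich's theorem.

Our method belongs to a different line of work.
Energies on spheres go back to Kato \cite{K}, and were used for effective resolvent bounds by Cardoso and Vodev \cite{CV} and by Rodnianski and Tao \cite{RT}.
The closest model for Section~3 is Datchev's global Carleman estimate \cite{D} for bounded potentials.
From it we take the idea of combining a spherical energy with a phase that is constant near infinity.
A weight quadratic at the origin was used in \cite{S,O} to deal with dimension two.
Energies built from the outgoing derivative are classical, see \cite{IkS,M}.
What we add is the choice \eqref{choice} adapted to $-|x|^\epsilon$, and the passage to the endpoint spaces with a single weight in Lemma~\ref{int}.
The corollaries are deduced essentially as in \cite{I2}.
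No result of these papers is used in our proofs.

Section~2 contains three elementary lemmas.
Theorem~\ref{bb} is proved in Section~3, and Theorem~\ref{rcb} and its corollaries in Section~4.
Appendix~\ref{app} derives Rellich's theorem.

\subsection{Classical orbit}

This subsection serves only as motivation.
An escaping orbit has $\dot s\approx\sqrt2s^{\epsilon/2}$, so $f$ grows linearly in time.
Correspondingly, a generalized eigenfunction multiplied by $s^{(d-1)/2}$ should be a combination $u$ of waves with amplitude $s^{-\epsilon/4}$ and wave number about $\pm\sqrt2s^{\epsilon/2}$.
The expression $u'+\frac\epsilon{4s}u$ differentiates only the oscillating factor, and therefore
$$
s^{-\epsilon/2}\Bigl(\bigl|u'+\tfrac\epsilon{4s}u\bigr|^2+2s^\epsilon|u|^2\Bigr)
$$
is almost constant.
This is the leading part of our energy at infinity.
On a bounded region we replace $\epsilon/(4s)$ by a large constant $\alpha$, which amounts to inserting the Carleman weight $e^{\alpha s}$.

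\section{Preliminaries}

From now on we assume Condition~\ref{con1}, and $\lambda=\re z\in I$, $|\im z|\le1$.
Constants never depend on $z$ or $\phi$, and $X\asymp Y$ means $cY\le X\le CY$.
We put $\chi_T=\chi(f/T)$ for $T\ge1$.

By definition, $r=s$ and $f'=s^{-\epsilon/2}$ for $s\ge2$, and
\begin{equation}\label{rf}
r^{1-\epsilon/2}\le f,\qquad f\le Cr^{1-\epsilon/2}\ \text{ if }\epsilon<2,\qquad
|\nabla f|\le Cr^{-\epsilon/2},\qquad|\Delta f|\le C.
\end{equation}
Since $\nabla q_1$ is bounded on $\{s\le2\}$, Condition~\ref{con1} and \eqref{rf} give
\begin{equation}\label{q1}
|q_1|\le Cr^{1+\epsilon/2}f^{-1-\rho}\le Cr^\epsilon f^{-\rho},\qquad q_1'\le Cr^{\epsilon/2}f^{-1-\rho}.
\end{equation}
Summation over the dyadic shells shows that, for $t>0$,
\begin{equation}\label{norms}
\begin{gathered}
\|\phi\|_{\cB^*}^2\asymp\sup_{T\ge1}\frac1T\int_{f\le T}|\phi|^2\,dx,\\
\int|\psi\phi|\,dx\le\|\psi\|_\cB\|\phi\|_{\cB^*},\qquad
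\|f^{-1-t}\phi\|_\cB\le C_t\|\phi\|_{\cB^*}.
\end{gathered}
\end{equation}
Given $\phi$, we shall always write
$$
\psi=(H-z)\phi,\qquad \Phi=|\phi|+r^{-\epsilon/2}|\nabla\phi|.
$$

\begin{lem}\label{grad}
The map $\phi\mapsto r^{-\epsilon/2}\nabla\phi$ is bounded from $\cD(H)$, with the graph norm, to $L^2$.
If $\zeta\in C^1(\R^d)$ is real and bounded with bounded gradient, then for $\phi\in\cD(H)$
\begin{equation}\label{cacc}
\int\zeta^2\Phi^2\,dx\le C\int(\zeta^2+|\nabla\zeta|^2)|\phi|^2\,dx+C\int\zeta^2|\psi\phi|\,dx,
\end{equation}
with $C$ independent of $\zeta$. In particular,
\begin{equation}\label{cacc2}
\|\Phi\|^2\le C\|\phi\|^2+C\int|\psi\phi|\,dx,\qquad
\|\Phi\|_{\cB^*}^2\le C\|\phi\|_{\cB^*}^2+C\int|\psi\phi|\,dx.
\end{equation}
\end{lem}

\begin{proof}
For $\phi\in C_0^\infty(\R^d)$ and $\xi=\zeta r^{-\epsilon/2}$, integration by parts gives
$$
\frac12\int\xi^2|\nabla\phi|^2
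=\re\int\xi^2\bar\phi\bigl(\psi+(z+s^\epsilon-q)\phi\bigr)-\re\int\xi\bar\phi\,\nabla\xi\cdot\nabla\phi.
$$
As $|z+s^\epsilon-q|\le Cr^\epsilon$, the Cauchy--Schwarz inequality yields \eqref{cacc}.
The case $\zeta=1$ proves the first assertion, and then \eqref{cacc} extends to $\cD(H)$ by density.
For \eqref{cacc2} take $\zeta=1$ and $\zeta=\chi_T$.
\end{proof}

For $\phi\in C_0^\infty(\R^d)$ put $u=s^{(d-1)/2}\phi$ and $g=2s^{(d-1)/2}\psi$. Then $|u|^2\,ds\,d\omega=|\phi|^2\,dx$, and
\begin{equation}\label{ode}
u''=-s^{-2}\Delta_\Sp u-Wu-g,\qquad W=2(z+s^\epsilon-q)-c_ds^{-2},
\end{equation}
where $c_d=(d-1)(d-3)/4$. We write $\int_\Sp$ for integration in $\omega$ at fixed $s$.

\begin{lem}\label{id}
Let $b$ be a complex and $M$ a real $C^1$ function of $(s,\omega)$, and let $w>0$ be a locally Lipschitz function of $s$, all defined for $s$ in an open subinterval of $(0,\infty)$. Put
\begin{gather*}
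y=u'+bu,\qquad G=w\int_\Sp\bigl(|y|^2-|\np u|^2+M|u|^2\bigr),\\
\kappa=w'/w-2\re b,\qquad e=M+b'-b^2-W.
\end{gather*}
Then for almost every $s$
\begin{align*}
G'=w\int_\Sp\Bigl\{&(\kappa+4\re b)|y|^2+\Bigl(\frac2s-\kappa\Bigr)|\np u|^2+(M'+\kappa M)|u|^2\\
&+2\re\bigl[(eu-g)\bar y+u\,\np b\cdot\np\bar u\bigr]\Bigr\}.
\end{align*}
\end{lem}

\begin{proof}
We have $u'=y-bu$ and, by \eqref{ode}, $y'=by-s^{-2}\Delta_\Sp u+(e-M)u-g$. Hence
\begin{align*}
\Bigl(\int_\Sp|y|^2\Bigr)'&=2\re\int_\Sp\bigl\{b|y|^2+\np u\cdot\np\bar y+((e-M)u-g)\bar y\bigr\},\\
-\Bigl(\int_\Sp|\np u|^2\Bigr)'&=2\re\int_\Sp\bigl\{(s^{-1}+b)|\np u|^2-\np u\cdot\np\bar y+u\,\np b\cdot\np\bar u\bigr\},\\
\Bigl(\int_\Sp M|u|^2\Bigr)'&=\int_\Sp\bigl\{(M'-2M\re b)|u|^2+2M\re(u\bar y)\bigr\}.
\end{align*}
Add these, multiply by $w$, and add $(w'/w)G$.
\end{proof}

The last lemma turns a lower bound on $G'$ into a bound of Besov type.

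\begin{lem}\label{int}
Let $G$ be real and locally absolutely continuous on $(0,\infty)$, with limit $0$ at both ends.
Let $D,P,Q\ge0$ be measurable functions, and let $s_0\ge2$ and $K>0$. Suppose that
$$
G'\ge D-Q\ \text{ on }(0,\infty),\qquad P\le G+KsD\ \text{ on }(s_0,\infty).
$$
Then for all $T\ge1$
$$
\int_0^\infty D\,ds+\frac1T\int_{s>s_0,\,f\le T}s^{-\epsilon/2}P\,ds\le(2+K)\int_0^\infty Q\,ds.
$$
\end{lem}

\begin{proof}
We may assume $X=\int_0^\infty Q\,ds<\infty$.
Integration gives $G(s)+\int_s^\infty D\le X$. Hence $G\le X$ and, letting $s\to0$, also $\int_0^\infty D\le X$.
On $\{s>s_0,\ f\le T\}$ we thus have, by \eqref{rf},
$$
s^{-\epsilon/2}P\le Xf'+Ks^{1-\epsilon/2}D\le Xf'+KTD.
$$
The integral of the right-hand side over this set is at most $(1+K)TX$.
\end{proof}

\section{Besov bound}

In Subsection~3.1 we prove an a priori estimate that is valid also for real $z$.
Theorem~\ref{bb} is read off from it in Subsection~3.2.

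\subsection{Energy estimate}

\begin{prop}\label{apriori}
For all $\phi\in\cD(H)$,
\begin{equation}\label{main}
\|\Phi\|_{\cB^*}^2+\int r^{-1-\epsilon/2}|\np\phi|^2\,dx\le C\int|\psi|\Phi\,dx.
\end{equation}
\end{prop}

Fix $0<\delta<\min\{\rho,\epsilon/2\}$, and for $s\ge2$ let $\theta=s^{-\epsilon/2}f^{-1-\delta}$. By \eqref{rf},
\begin{equation}\label{theta}
\int_2^\infty\theta\,ds<\infty,\qquad s\theta\le1,\qquad
\eta:=f^{1+\delta}(s^{-1}+f^{-1-\rho})\to0\ \text{ as }s\to\infty.
\end{equation}
Put $V=2(\lambda+s^\epsilon-q_1)$. With parameters $\alpha\ge1$ and $L\ge2$, we use Lemma~\ref{id} on $(0,\infty)$ with
\begin{equation}\label{choice}
\begin{aligned}
b&=\alpha\chi(s/L)+\frac\epsilon{4s}\bigl(1-\chi(s/L)\bigr),
&\qquad M&=V+b^2+\frac1s-\frac{c_d}{s^2},\\
\kappa&=\begin{cases}2/s&\text{for }s<2L,\\ \theta-\epsilon/s&\text{for }s>2L,\end{cases}
&w&=\exp\int_1^s(\kappa+2b).
\end{aligned}
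\end{equation}
For fixed $\alpha$ and $L$ we have
\begin{equation}\label{w}
w\asymp s^2\ \text{ on }(0,2L],\qquad w\asymp s^{-\epsilon/2}\ \text{ on }[2L,\infty).
\end{equation}

\begin{lem}\label{key}
One can choose $\alpha$ and $L$, independently of $z$, so that $M\ge s^\epsilon$ for $s>2L$ and $G'\ge D-Q$ for all $\phi\in C_0^\infty(\R^d)$, where
$$
D=\begin{cases}
ws^{-2}\int_\Sp|u|^2&\text{for }s<2L,\\[1mm]
ws^{-1}\int_\Sp|\np u|^2&\text{for }s>2L,
\end{cases}
\qquad Q=2w\int_\Sp\bigl(|g|+2|\im z||u|\bigr)|y|.
$$
\end{lem}

\begin{proof}
In this proof constants are independent of $\alpha$ and $L$.
We have $\np b=0$ and
$$
e=e_0-2i\im z,\qquad e_0=s^{-1}+b'+2q_2.
$$
Let $\mu=2/s$ for $s<2L$ and $\mu=\theta$ for $s>2L$. Then $\kappa+4b\ge\mu$.
Using $2|e_0uy|\le\mu|y|^2+e_0^2|u|^2/\mu$ in Lemma~\ref{id}, we obtain
$$
G'\ge w\int_\Sp\Bigl\{\Bigl(\frac2s-\kappa\Bigr)|\np u|^2+U|u|^2\Bigr\}-Q,\qquad
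U=M'+\kappa M-\frac{e_0^2}\mu.
$$
The coefficient $2/s-\kappa$ vanishes for $s<2L$, and is at least $1/s$ for $s>2L$.
So we have to show that $U\ge s^{-2}$ in the first region and $U\ge0$ in the second.

\smallskip\noindent
{\it Step 1: $s<2L$.}
The term $c_ds^{-2}$ cancels in $M'+2M/s$.
Since $\frac12(se_0)^2\le(1+2sq_2)^2+(sb')^2$, we get
$$
sU\ge\frac1s+\bigl[sV'+2V-(1+2sq_2)^2\bigr]+\bigl[2b^2+2sbb'-(sb')^2\bigr].
$$
By \eqref{rf} and \eqref{q1}, the first bracket is at least $4s^\epsilon-C-Cr^\epsilon f^{-\rho}$ for all $s>0$.
We fix $\alpha$ so large that it is at least $s^\epsilon-\alpha^2$.
The second bracket equals $2\alpha^2$ for $s\le L$.
For $L\le s\le2L$ it is at least $-C_1\alpha^2$, because $|b|+|sb'|\le C\alpha$ there.
Hence $U\ge s^{-2}$ as soon as $L^\epsilon\ge(C_1+1)\alpha^2$.

\smallskip\noindent
{\it Step 2: $s>2L$.}
Here $M=2s^\epsilon+M_1$ with
$$
M_1=2\lambda-2q_1+s^{-1}+(\epsilon^2/16-c_d)s^{-2}.
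$$
We have $|\kappa|\le2/s$ and $|e_0|\le C\eta f^{-1-\delta}$.
By \eqref{q1}, also $M_1'+\kappa M_1\ge-C\eta s^{\epsilon/2}f^{-1-\delta}$. Therefore
$$
U=2\theta s^\epsilon+M_1'+\kappa M_1-e_0^2/\theta\ge s^{\epsilon/2}f^{-1-\delta}(2-C\eta-C\eta^2).
$$
Since $\eta\to0$ and $M_1=o(s^\epsilon)$, increasing $L$ gives $U\ge0$ and $M\ge s^\epsilon$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{apriori}]
By Lemma~\ref{grad}, both sides of \eqref{main} are continuous in the graph norm. So let $\phi\in C_0^\infty(\R^d)$.
Then $G$ vanishes for large $s$.
As $s\to0$ we have $G=O(s^{d-1})$ by \eqref{w}.
If $d=1$, then $u'$ is bounded and $c_d=0$, so that $G=O(s)$.
Thus $G$ tends to $0$ at both ends.

For $s>2L$ we have $P:=ws^\epsilon\int_\Sp|u|^2\le G+sD$.
Lemmas~\ref{int} and~\ref{key}, with \eqref{w} and \eqref{norms}, now give
\begin{equation}\label{half}
\|\phi\|_{\cB^*}^2+\int_{s>2L}r^{-1-\epsilon/2}|\np\phi|^2\,dx\le C\int_0^\infty Q\,ds.
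\end{equation}
Let $X=\int|\psi|\Phi\,dx$.
We have $|\im z|\|\phi\|^2=|\im\langle\phi,\psi\rangle|\le X$, and so $|\im z|\|\Phi\|^2\le CX$ by \eqref{cacc2}.
Moreover $w|y|\le Cs^{(d-1)/2}\Phi$ by \eqref{w}. Hence
$$
\int_0^\infty Q\,ds\le CX+C|\im z|\|\Phi\|^2\le CX.
$$
By \eqref{half} and \eqref{cacc2} it follows that $\|\Phi\|_{\cB^*}^2\le CX$.
This also bounds the remaining integral over $\{s\le2L\}$ in \eqref{main}.
\end{proof}

\subsection{Besov boundedness}

\begin{proof}[Proof of Theorem~\ref{bb}]
The right-hand side of \eqref{main} is at most $C\|\psi\|_\cB\|\Phi\|_{\cB^*}$, and $\|\Phi\|_{\cB^*}\le\|\Phi\|<\infty$. Therefore
\begin{equation}\label{strong}
\|\Phi\|_{\cB^*}+\|r^{-1/2-\epsilon/4}\np\phi\|\le C\|\psi\|_\cB.
\end{equation}
It remains to note the pointwise bounds
\begin{gather*}
|\phi|+|p^f\phi|\le C\Phi,\qquad |r^{-\epsilon}\Delta\phi|\le C(|\phi|+|\psi|),\\
\nabla\bar\phi\cdot h\nabla\phi\le r^{-1-\epsilon/2}|\np\phi|^2+Cf^{-1-\rho}\Phi^2,
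\end{gather*}
and that $\int f^{-1-\rho}\Phi^2\,dx\le C\|\Phi\|_{\cB^*}^2$ by \eqref{norms}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{ac}]
For $\psi$ in the dense subspace $\cB\subset\cH$, the function $\im\langle\psi,R(z)\psi\rangle$ is bounded on every $I_+$.
By Stone's formula the spectral measure of $\psi$ has a locally bounded density.
\end{proof}

\section{Radiation condition}

We now assume Condition~\ref{con2} and use Lemma~\ref{id} again, with $M=0$ and a complex $b$.
Since $\overline{a_z}=a_{\bar z}$ and $\overline{A\phi}=-A\bar\phi$, complex conjugation exchanges the two signs. We treat the upper one.

\subsection{Energy estimate}

Let $\sigma=\min\{\rho,\tau,\epsilon'\}$ and
$$
\Psi=|(A-a)\phi|+r^{-\epsilon/2}|\np\phi|.
$$
The function $a$ is uniformly bounded, so $\Psi\le C\Phi$.

\begin{lem}\label{key2}
Let $0\le\beta<\beta_c$ and $m=\min\{f,N\}^\beta$. Uniformly in $N\ge1$, $z\in I_+$ and $\phi\in\cD(H)$,
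\begin{equation}\label{main2}
\|m\Psi\|_{\cB^*}^2+\int m^2r^{-1-\epsilon/2}|\np\phi|^2\,dx\le CY,
\end{equation}
where $Y=\int m^2(|\psi|+f^{-1-\sigma}\Phi)\Psi\,dx+\|\Phi\|_{\cB^*}^2$.
\end{lem}

\begin{proof}
As $m$ is bounded, Lemma~\ref{grad} again allows us to assume $\phi\in C_0^\infty(\R^d)$.
Choose $L\ge2\sup_{\lambda\in I}r_\lambda$ so large that $V\ge s^\epsilon$ for $s>L$.
On $(L,\infty)$ take
$$
k=\sqrt{2(z+s^\epsilon-q_1)},\qquad b=\frac\epsilon{4s}-ik,\qquad M=0,\qquad w=m^2s^{-\epsilon/2}.
$$
There $\Delta f=(d-1-\epsilon/2)s^{-1-\epsilon/2}$, and hence
$$
s^{(d-1)/2}(A-a)\phi=-is^{-\epsilon/2}y,\qquad s^{(d-1)/2}\Psi=s^{-\epsilon/2}(|y|+|\np u|).
$$
From $kk'=\epsilon s^{\epsilon-1}-q_1'$ we compute
$$
e=\frac ik\Bigl(q_1'+\epsilon\frac{z-q_1}s\Bigr)+2q_2+\Bigl(c_d-\frac\epsilon4-\frac{\epsilon^2}{16}\Bigr)s^{-2},
\qquad \np b=\frac ik\np q_1.
$$
Now $|k|\ge s^{\epsilon/2}$ and $s^{-2}\le s^{-1-\epsilon/2}\le Cf^{-1-\epsilon'}$.
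So Condition~\ref{con2} and \eqref{q1} give $|e|+|\np b|\le Cf^{-1-\sigma}$.

Next, $\im k\ge0$ gives $\re b\ge\epsilon/(4s)$, and \eqref{rf} gives $0\le m'/m\le\beta/s$. Thus
$$
\kappa+4\re b\ge0,\qquad \frac2s-\kappa\ge\frac cs,\qquad c=2+\epsilon-2\beta>0.
$$
By Lemma~\ref{id}, for $s>L$,
$$
G'\ge\frac{cw}s\int_\Sp|\np u|^2-Cs^{d-1}\int_\Sp m^2(|\psi|+f^{-1-\sigma}\Phi)\Psi.
$$
Let $\tilde G=(1-\chi(s/L))G$, extended by $0$ to $(0,L]$.
Let $D=cws^{-1}\int_\Sp|\np u|^2$ for $s>2L$, and $D=0$ otherwise.
On $(L,2L)$ we have $|G|\le C\int_\Sp\Phi^2$.
Hence $\tilde G'\ge D-Q$ for a function $Q\ge0$ with $\int_0^\infty Q\,ds\le CY$.
For $s>2L$,
$$
P:=w\int_\Sp(|y|^2+|\np u|^2)=\tilde G+\frac2c\,sD.
$$
Lemma~\ref{int} bounds the contribution of $\{s>2L\}$ to the left-hand side of \eqref{main2} by $CY$.
The contribution of $\{s\le2L\}$ is at most $C\|\Phi\|_{\cB^*}^2$.
\end{proof}

\subsection{Applications}

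\begin{proof}[Proof of Theorem~\ref{rcb}]
Since $\beta<\sigma$, \eqref{norms} and \eqref{strong} give
$$
Y\le C\|m\Psi\|_{\cB^*}\|f^\beta\psi\|_\cB+C\|\psi\|_\cB^2.
$$
The norm $\|m\Psi\|_{\cB^*}$ is finite, so we may absorb it in \eqref{main2}.
Letting $N\to\infty$ proves \eqref{rcb1}.
By \eqref{rf} and the definition of $\beta_0$,
\begin{equation}\label{beta0}
f^{2\beta-1-\rho}r^{\epsilon/2-1}\asymp f^{-1-2(\beta_0-\beta)}.
\end{equation}
Consequently
$$
f^{2\beta}\nabla\bar\phi\cdot h\nabla\phi\le f^{2\beta}r^{-1-\epsilon/2}|\np\phi|^2+Cf^{-1-2(\beta_0-\beta)}\Phi^2.
$$
For $\beta<\beta_0$, \eqref{rcb2} follows from \eqref{rcb1}, \eqref{strong} and \eqref{norms}.
\end{proof}

Let $\dot\chi_T=T^{-1}\chi'(f/T)$. Then $2i[H,\chi_T]=A\dot\chi_T+\dot\chi_TA$. That is, for $\phi_1,\phi_2\in H^2_{\rm loc}$,
\begin{equation}\label{green}
2i\bigl(\langle H\phi_1,\chi_T\phi_2\rangle-\langle\phi_1,\chi_TH\phi_2\rangle\bigr)
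=\langle A\phi_1,\dot\chi_T\phi_2\rangle+\langle\phi_1,\dot\chi_TA\phi_2\rangle.
\end{equation}
By elliptic regularity, every $L^2_{\rm loc}$ solution of $(H-z)\phi=\psi\in L^2_{\rm loc}$ lies in $H^2_{\rm loc}$.

\begin{proof}[Proof of Corollary~\ref{lap}]
Put $\beta=\gamma/(1-\gamma)$, so that $\beta<\min\{\beta_c,t-1/2\}$ and $\cH_t\subset f^{-\beta}\cB$.
Take distinct $z_1,z_2\in I_+$ and unit vectors $\psi_1,\psi_2\in\cH_t$, and let $\phi_1=R(\bar z_1)\psi_1$, $\phi_2=R(z_2)\psi_2$.
By \eqref{green},
\begin{align*}
&2i\bigl(\langle\psi_1,\chi_T\phi_2\rangle-\langle\phi_1,\chi_T\psi_2\rangle\bigr)\\
&\quad=\bigl\langle\phi_1,\{2i(z_2-z_1)\chi_T+(a_{z_2}-a_{z_1})\dot\chi_T\}\phi_2\bigr\rangle\\
&\qquad+\langle(A+a_{\bar z_1})\phi_1,\dot\chi_T\phi_2\rangle+\langle\phi_1,\dot\chi_T(A-a_{z_2})\phi_2\rangle.
\end{align*}
There is $T_0\ge1$ such that $|a_{z_2}-a_{z_1}|\le C|z_2-z_1|$ on $\{f\ge T_0\}$.
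For $T\ge T_0$ the first term on the right is then $O(T|z_2-z_1|)$ by Theorem~\ref{bb}.
The other two are $O(T^{-\beta})$ by \eqref{rcb1}.
Replacing $\chi_T$ by $1$ on the left also costs $O(T^{-\beta})$. Thus
$$
|\langle\psi_1,(R(z_2)-R(z_1))\psi_2\rangle|\le C(T|z_2-z_1|+T^{-\beta}),
$$
and $T=T_0+|z_2-z_1|^{-1/(1+\beta)}$ gives the H\"older bound for $R(z)$.
For the gradient, apply \eqref{cacc} with $\zeta=f^{-t}$ to $\phi=(R(z_1)-R(z_2))\psi_2$, which satisfies $(H-z_1)\phi=(z_1-z_2)R(z_2)\psi_2$.

By \eqref{strong} and the density of $\cH_t$ in $\cB$, the boundary values extend to $\cB$, and $R(z)\psi\to R(\lambda+i0)\psi$ in $H^1_{\rm loc}$ for every $\psi\in\cB$.
The bounds of Theorem~\ref{rcb} pass to this limit on each bounded set, and hence on $\R^d$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{som}]
By Corollary~\ref{lap}, $\phi=R(\lambda+i0)\psi$ is a solution in $\cB^*$.
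If $\psi\in C_0^\infty(\R^d)$, then \eqref{rcb1} with a larger exponent shows that $(A-a)\phi\in f^{-\beta}\cB_0^*$.
This extends to $\psi\in f^{-\beta}\cB$ by density.

Let $\phi_0$ be the difference of two solutions with the stated properties.
By \eqref{green} we have $\re\langle\phi_0,\dot\chi_TA\phi_0\rangle=0$, so
$$
\int|\dot\chi_T|(\re a)|\phi_0|^2\,dx\le\int|\dot\chi_T|\,|\phi_0|\,|(A-a)\phi_0|\,dx\to0\quad\text{as }T\to\infty.
$$
Now $\re a\to\sqrt2$ at infinity, and $|\chi'|$ has a positive lower bound on some interval.
Hence $\phi_0\in\cB_0^*$, and Theorem~\ref{rell} gives $\phi_0=0$.
\end{proof}

\begin{rem}\label{sharp}
The restriction $\beta<\beta_0$ in \eqref{rcb2} is necessary.
Take $0\ne\psi\in C_0^\infty(\R^d)$.
By Stone's formula there is $\lambda$ such that $\phi=R(\lambda+i0)\psi$ has $j=\im\langle\psi,\phi\rangle>0$.
For large $T$, \eqref{green} and $\phi\in\cB^*$ give
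$$
2j=-\re\langle\phi,\dot\chi_Tp^f\phi\rangle
\le CT^{-1/2}\Bigl(\int_{T\le f\le2T}r^{-\epsilon}|\nabla\phi|^2\,dx\Bigr)^{1/2}.
$$
So the last integral is at least $cT$.
As $h\ge2C_0r^{-1-\epsilon/2}f^{-1-\rho}\,\mathrm{Id}$ for $s\ge2$, \eqref{beta0} shows that $\langle p\cdot f^{2\beta}hp\rangle_\phi=\infty$ if $\beta\ge\beta_0$.
By convergence in $H^1_{\rm loc}$, \eqref{rcb2} then cannot hold uniformly on $I_+$ when $\lambda\in I$.
For example, $q=0$, $\epsilon=2$ and $\rho=\tau=1$ give $\beta_0=1/2<1=\beta_c$.
\end{rem}

\appendix
\section{Rellich's theorem}\label{app}

The following result is \cite[Theorem~A.1]{I2}, see also \cite{I1}.
There it is an ingredient of the Besov bound. Here it is a consequence of Proposition~\ref{apriori}.

\begin{thm}\label{rell}
Assume Condition~\ref{con1} and let $\lambda\in\R$.
The only distributional solution of $(H-\lambda)\phi=0$ in $\cB_0^*$ is $\phi=0$.
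\end{thm}

\begin{proof}
The function $\chi_T\phi$ is in $H^2$ and has compact support, so it belongs to $\cD(H)$.
By \eqref{rf}, $(H-\lambda)\chi_T\phi=[H,\chi_T]\phi$ is bounded by $CT^{-1}\Phi$, and it is supported in $\{T\le f\le2T\}$.
Apply \eqref{main} with $z=\lambda$ to $\chi_T\phi$, and then \eqref{cacc} with $\zeta=\chi_{2T}$ to $\chi_{4T}\phi$. This gives
$$
\|\chi_T\phi\|_{\cB^*}^2\le C\|[H,\chi_T]\phi\|_\cB^2
\le\frac CT\int_{f\le2T}\Phi^2\,dx\le\frac CT\int_{f\le4T}|\phi|^2\,dx.
$$
The last expression tends to $0$ as $T\to\infty$, because $\phi\in\cB_0^*$.
\end{proof}

\end{document}
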